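\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CA}{\mathcal A}
\newcommand{\CS}{\mathcal S}
\newcommand{\hmu}{\hat\mu}
\newcommand{\eps}{\epsilon}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title{Closed Reeb Orbits beyond Dynamical Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Reeb flows with finitely many simple closed orbits on the standard contact $S^{2n-1}$ and on boundaries of Liouville domains with vanishing symplectic homology. Neither non-degeneracy nor dynamical convexity is assumed. We show that, in large characteristic and on arbitrarily long action intervals, the barcode of such a flow consists of ascending staircases. This has three consequences. If all lower Conley--Zehnder indices are at least $n+1-j$, there are at least $n-3j/2$ simple closed orbits. Every homologically visible orbit has positive mean index. A Reeb flow on the sphere has at least two simple closed orbits, except possibly when its only orbit is resonant and has mean index less than two. The multiplicity conjecture itself is not proved here.
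\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

\subsubsection{Multiplicity results for closed Reeb orbits}
According to the multiplicity conjecture, the boundary of a star-shaped domain in $\R^{2n}$ carries at least $n$ simple closed Reeb orbits. For non-degenerate flows this is known under weak index conditions. For instance, Fan and Zhao \cite{FZ} need only that all mean indices have absolute value at least one.

Degenerate flows are much less understood. Long and Zhu \cite{LZ} found about $n/2$ orbits on convex hypersurfaces. Ginzburg and G\"urel \cite{GG} extended this to dynamically convex flows, those with $\mu_-\geq n+1$ for all closed orbits, using Lusternik--Schnirelmann theory for the shift operator. \c{C}ineli, Ginzburg and G\"urel \cite{CGG24} then reached the sharp bound $n$. Their proof shows that the filtered symplectic homology is one-dimensional, and it uses the full strength of dynamical convexity.

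Once dynamical convexity is relaxed even by one, the best bound we are aware of for degenerate flows drops back to about $n/2$. With no condition on the orbits, the existence of a second orbit is open for $n\geq 3$.

In this paper we find a substitute for one-dimensionality that needs no index assumption, and apply it to these questions. We do not prove the multiplicity conjecture, nor the existence of two orbits in full generality. Remarks \ref{rmk:loss} and \ref{rmk:two} explain where the arguments stop.

\subsubsection{Smith theory and the shift operator}
Suppose that the flow has finitely many simple closed orbits. Then the dimension of the filtered symplectic homology over $\F_p$ is bounded, and by the Smith inequality it attains its maximum on arbitrarily long action intervals. This device comes from \cite{CGG24,CGG26} and has its roots in Shelukhin's proof of the Hofer--Zehnder conjecture \cite{Sh}.

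We exploit the fact that on these intervals the Smith inequality is an \emph{equality}. This forces the equivariant homology, after dualizing, to be a free module over the polynomial ring generated by the shift operator. On the other hand, as shown in \cite{GG}, the shift operator vanishes on the local homology of an isolated orbit.

Together these two facts determine what each orbit does. A local class of degree $h$ ends a bar of degree $h-1$ and begins a bar of degree $h+1$. Thus the barcode is a union of finitely many ascending staircases, and each staircase rises by at most one step at each action value. For an irrational ellipsoid there is one staircase. In general there may be several, and our results come from comparing them with the recurrence of the indices.

\subsection{Results}
Throughout, $W^{2n}$, $n\geq 2$, is a simply connected Liouville domain with
\[
c_1(TW)=0\quad\text{and}\quad \SH(W;\Z)=0 ,
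\]
and we consider the Reeb flow on $\partial W$. Star-shaped domains in $\R^{2n}$ are the main example. Simply connected subcritical Weinstein domains with $c_1=0$ are another.

We write $\CA(y)$ and $\hmu(y)$ for the action and the mean index of a closed orbit $y$. An isolated closed orbit is \emph{visible} if its equivariant local symplectic homology over $\Q$ is non-zero. A simple orbit is \emph{eventually visible} if one of its iterates is visible. Every non-degenerate simple orbit is visible.

\begin{Theorem}[Multiplicity]\label{thm:mult}
Assume that $\mu_-(y)\geq q$ for every closed Reeb orbit $y$ on $\partial W$. Then the number of simple closed orbits is at least
\[
\frac{3q-n-3}{2}.
\]
If this number is finite, that many simple orbits can be chosen with the same ratio $\hmu/\CA$. If in addition some visible closed orbit of least action is non-degenerate, the bound improves to $q-1$.
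\end{Theorem}

For $q=n+1-j$ the bound is $n-3j/2$. The case $j=0$ extends the multiplicity theorem of \cite{CGG24} from star-shaped domains to all $W$ as above. For $j=1$ we obtain $n-1$ orbits.

The previous bound for $q\leq n$, proved in \cite{GG}, is at most $q+1-\lceil n/2\rceil$. Theorem \ref{thm:mult} improves it for all $q\geq 6$, by a factor of about two when $q$ is close to $n$. It is also non-trivial from about $q=n/3$ on, rather than from $q=n/2$. A more precise version is Theorem \ref{thm:precise}.

The remaining results involve no index assumption.

\begin{Theorem}[Positivity of the mean index]\label{thm:mean}
If the flow has finitely many simple closed orbits, then every visible closed orbit has positive mean index. In particular, a single non-degenerate closed orbit with $\hmu\leq 0$ forces infinitely many simple closed orbits.
\end{Theorem}

For non-degenerate flows on star-shaped hypersurfaces, negative mean indices were excluded in \cite{CGG26}. It has been conjectured that zero mean index cannot occur either. According to \cite{LLX}, this was known for non-degenerate hypersurfaces in $\R^6$ and open in general dimensions. Theorem \ref{thm:mean} proves it for all visible orbits, hence for all non-degenerate flows. The zero mean index case can be viewed as a Reeb counterpart of the theorem of Bangert and Klingenberg on closed geodesics \cite{BK}.

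\begin{Theorem}[Two orbits]\label{thm:two}
Suppose that the boundary of a star-shaped domain in $\R^{2n}$ has exactly one simple closed orbit $x$. Then $0<\hmu(x)<2$, and some Floquet multiplier of $x$ is a root of unity different from $1$.
\end{Theorem}

This theorem allows any degeneracy at the multiplier $1$, and local homology of any rank.

Finally, we make the boundedness theorem of \cite{CGG26} quantitative. For a simple orbit $x$, let $\beta(x)$ be the average over $k$ of the dimension of the equivariant local homology of $x^k$ over $\Q$.

\begin{Theorem}[Size of the barcode]\label{thm:dim}
Assume that the flow has finitely many simple closed orbits, and set
\[
D=\sum_x\frac{2\beta(x)}{\hmu(x)},
\]
where the sum is over the eventually visible simple orbits. Then $D$ is an integer, and
\[
\max_t\,\dim\SH^t(W;\F_p)=D
\]
for every sufficiently large prime $p$. In particular, $\dim\SH^t(W;\Q)\leq D$ for all $t$.
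\end{Theorem}

\subsection{Organization of the paper}
Section \ref{sec:SH} states the facts about filtered and local symplectic homology that we take from the literature. Section \ref{sec:IR} gives the form of index recurrence that we need. In Section \ref{sec:stairs} we establish the staircase structure and prove Theorems \ref{thm:mean} and \ref{thm:dim}. Theorems \ref{thm:mult} and \ref{thm:two} are proved in Section \ref{sec:mult}.

\subsection{Conventions and notation}
Our conventions are those of \cite{GG}, and $G=S^1$. A non-degenerate good orbit of Conley--Zehnder index $\mu$ contributes to degrees $\mu$ and $\mu+1$ of the symplectic homology, and to degree $\mu$ of the equivariant symplectic homology.

From now on the flow has finitely many simple closed orbits $x_1,\dots,x_r$; otherwise there is nothing to prove. Set
\[
a_i=\CA(x_i),\qquad \sigma_i=\hmu(x_i)/a_i .
\]
We call $\sigma_i$ the \emph{slope} of $x_i$ and of its iterates, and $k$ the \emph{multiplicity} of $x_i^k$.

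The action spectrum $\CS$ is the discrete set of all numbers $ka_i$ with $k\geq 1$. A number $t>0$ is \emph{regular} if $t\notin\CS$. Note that $t/p$ is regular whenever $t$ is, for any positive integer $p$. For $a\in\CS$, the symbols $a-$ and $a+$ denote regular values just below and just above $a$.

We fix an even integer $Q$ divisible by the order of every root of unity that is a Floquet multiplier of some $x_i$. Inequalities between Laurent polynomials in $z$ are understood coefficientwise.

\section{Filtered and local symplectic homology}\label{sec:SH}

\subsection{Filtered homology}
Let $\F$ be a field and let $t$ be regular. We write $\SH^t(\F)$ and $\SH^{G,t}(\F)$ for the symplectic homology and the equivariant symplectic homology of $W$ with action below $t$, the constant orbits included. The spaces $\SH^t(\F)$ form a persistence module.

Let $E^t(\F)$ be the graded dual of $\SH^{G,t}(\F)$. It is a finitely generated graded module over $\F[u]$, where $u$ has degree two and is dual to the shift operator. We use the following four facts.

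\smallskip
\noindent\textbf{(H1) The Gysin sequence} \cite{BO}. There is an exact sequence, natural in $t$,
\[
\cdots\to (E^t)^{k-2}\xrightarrow{\,u\,}(E^t)^k\to(\SH^t_k)^*\to (E^t)^{k-1}\xrightarrow{\,u\,}(E^t)^{k+1}\to\cdots .
\]
Hence
\begin{equation}\label{eq:Gysin}
\dim\SH^t=\rk E^t+2\tau ,
\end{equation}
where $\tau$ is the number of cyclic torsion summands of $E^t$. If $E^t$ is free, then $(\SH^t)^*=E^t/uE^t$.

\smallskip
\noindent\textbf{(H2) Passing an action value} \cite{GG,CGG24}. For $a\in\CS$, the map $\SH^{a-}\to\SH^{a+}$ fits into a long exact sequence. Its third term is the sum of the local symplectic homology of the orbits of action $a$. The same holds equivariantly, compatibly with the shift operator.

\smallskip
\noindent\textbf{(H3) Bounded bars} \cite{GS,CGG24}. There is a constant $C$, independent of $\F$, such that every bar of $\SH(\F)$ has length less than $C$. Indeed, the unit dies at a finite action level over $\Z$, and the structure maps are given by multiplication by the unit.

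\smallskip
\noindent\textbf{(H4) Localization} \cite{Se,ShZ}. For an odd prime $p$ and regular $pt$,
\begin{equation}\label{eq:Smith}
\rk E^{pt}(\F_p)=\dim\SH^t(\F_p).
\end{equation}

Let us explain how this form of (H4) follows from \cite{ShZ}. Let $H$ be an autonomous Hamiltonian of slope $t$ at infinity that computes $\SH^t$. The theorem of Shelukhin and Zhao identifies the $\Z_p$-equivariant Floer cohomology of $pH$, after $u$ is inverted, with the Floer cohomology of $H$ tensored with $\F_p((u))\otimes\Lambda(\theta)$. Its rank with respect to $u$ is therefore $2\dim\SH^t$.

The group $\Z_p$ acts here as a subgroup of $G$. The circle bundle $B\Z_p\to BG$ has Euler class $pu$, which vanishes over $\F_p$. By the Gysin sequence of this bundle, the same rank equals $2\rk E^{pt}$.

\subsection{Local homology}
Let $y$ be a closed orbit. Its linearized Poincar\'e map is a path in $\operatorname{Sp}(2n-2)$. As in \cite{GG}, write this path as $\varphi\cdot(\Psi_0\oplus\Psi_1)$, where $\varphi$ is a loop, $\Psi_0$ is unipotent at all times and $\Psi_1$ is non-degenerate. We call the integer
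\[
\mu_c(y)=\hmu(\varphi)+\mu(\Psi_1)
\]
the \emph{central index} of $y$. It satisfies $\mu_-(y)\leq\mu_c(y)\leq\mu_+(y)$, and it equals $\mu(y)$ when $y$ is non-degenerate.

Let $Y(y)\in\Z[z,z^{-1}]$ be the Poincar\'e polynomial of the equivariant local symplectic homology of $y$ over $\Q$.

When $k$ is invertible in the ground field, the equivariant local homology of $x_i^k$ is the $\Z_k$-invariant part of the local Floer homology of the $k$th iterate of the return map. It therefore obeys the iteration theory of Gromoll and Meyer \cite{GM}; see \cite{GG10,HM,HHM} and \cite[Sect.~2.4]{CGG24}. We need the following statements.

\smallskip
\noindent\textbf{(L1)} The degrees occurring in $Y(y)$ are at least $\mu_-(y)$ and differ from $\hmu(y)$ by at most $n-1$.

\smallskip
\noindent\textbf{(L2)} The polynomial $z^{-\mu_c(x_i^k)}Y(x_i^k)$ depends only on $i$ and $\gcd(k,Q)$. Suppose that no multiplier of $x_i$ other than $1$ is a root of unity, and put $m=\mu_c(x_i^k)-\mu_c(x_i)$. Then $Y(x_i^k)=z^mY(x_i)$ if $m$ is even, and $Y(x_i^k)=0$ if $m$ is odd.

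\smallskip
\noindent\textbf{(L3)} Over any fixed field, the dimensions of the local symplectic homology of the closed orbits are bounded.

\smallskip
\noindent\textbf{(L4)} There is $p_0>2$ with the following property. For every prime $p>p_0$ not dividing $k$, the equivariant local homology of $x_i^k$ over $\F_p$ has Poincar\'e polynomial $Y(x_i^k)$, and the shift operator vanishes on it. Consequently, the non-equivariant local homology has Poincar\'e polynomial $(1+z)Y(x_i^k)$.

\smallskip
The first assertion of (L4) holds because only finitely many integral local Floer homology groups occur, up to a shift of degree. The vanishing of the shift operator is proved in \cite{GG} over $\Q$. That proof uses only that the second cohomology of the lens space $S^{2m+1}/\Z_k$ is zero, which is also true over $\F_p$ when $p\nmid k$.

\section{Index recurrence}\label{sec:IR}

We need a version of the index recurrence theorem of \cite{GG} (cf.\ \cite{LZ}) in which the recurrence times have bounded gaps and the actions recur as well. For the central index the proof is short.

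Let $\exp(2\pi\sqrt{-1}\lambda_{ij})$ be the unit multipliers of $x_i$ of the first kind, other than $\pm1$, listed with multiplicity. There are at most $n-1$ of them. Set $\langle\lambda\rangle=\lfloor\lambda\rfloor+\lceil\lambda\rceil$. The iteration formula for the Conley--Zehnder index (see \cite{Lo}) takes the form
\begin{equation}\label{eq:iter}
\mu_c(x_i^k)=km_i+\sum_j\langle k\lambda_{ij}\rangle,
\qquad m_i=\hmu(x_i)-2\sum_j\lambda_{ij}\in\Z .
\end{equation}
In particular, the parity of $\mu_c(x_i^k)$ is $Q$-periodic in $k$.

\begin{Lemma}\label{lem:IR}
Fix $\ell_0\geq 1$ and a sufficiently small $\eps>0$. There is $R$ such that every interval of length $R$ located far enough to the right contains a number $A$ with the following property. For each $i$ there are integers $K_i\in Q\Z$ and $d_i$ with
\[
|K_ia_i-A|<\eps,\qquad |d_i-K_i\hmu(x_i)|\leq 2(n-1)\eps ,
\]
such that, for $1\leq k\leq\ell_0$,
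\begin{equation}\label{eq:IR}
Y(x_i^{K_i+k})=z^{d_i}\,Y(x_i^k),\qquad
Y(x_i^{K_i-k})=z^{d_i-2\mu_c(x_i^k)}\,Y(x_i^k).
\end{equation}
\end{Lemma}

\begin{proof}
Consider the linear flow on a torus whose coordinates at time $A$ are the numbers $A/(Qa_i)$ and $A\lambda_{ij}/a_i$ modulo one. It returns to any neighborhood of the origin with bounded gaps. For a small enough neighborhood, each return time $A$ gives integers $K_i\in Q\Z$ such that $|K_ia_i-A|<\eps$ and each $K_i\lambda_{ij}$ is within $\eps$ of an integer $N_{ij}$. If $\lambda_{ij}$ is rational, then $K_i\lambda_{ij}=N_{ij}$.

Take $\eps$ smaller than the distance from $k\lambda_{ij}$ to $\Z$, for all irrational $\lambda_{ij}$ and all $1\leq k\leq\ell_0$. The function $\langle\cdot\rangle$ is odd and locally constant off $\Z$, and $\langle\lambda+1\rangle=\langle\lambda\rangle+2$. Hence
\[
\langle(K_i\pm k)\lambda_{ij}\rangle=2N_{ij}\pm\langle k\lambda_{ij}\rangle .
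\]
Set $d_i=K_im_i+2\sum_jN_{ij}$. Then $|d_i-K_i\hmu(x_i)|\leq 2(n-1)\eps$, and \eqref{eq:iter} gives
\[
\mu_c(x_i^{K_i\pm k})=d_i\pm\mu_c(x_i^k).
\]
Since $\gcd(K_i\pm k,Q)=\gcd(k,Q)$, the identities \eqref{eq:IR} follow from (L2).
\end{proof}

\section{Staircases}\label{sec:stairs}

In this section the ground field is $\F_p$ with $p>p_0$. Let $P_t$ be the Poincar\'e polynomial of $\SH^t(\F_p)$. For $a\in\CS$, let $Y_a$ be the sum of $Y(y)$ over all closed orbits $y$ of action $a$.

\subsection{The effect of one action value}

\begin{Lemma}\label{lem:step}
Let $a\in\CS$. Assume that no orbit of action $a$ has multiplicity divisible by $p$, and that $E^{a-}$ and $E^{a+}$ are free. Then the kernel of $\SH^{a-}\to\SH^{a+}$ has Poincar\'e polynomial $z^{-1}Y_a$, and the cokernel has Poincar\'e polynomial $zY_a$. In particular,
\begin{equation}\label{eq:step}
P_{a-}-z^{-1}Y_a=P_{a+}-zY_a\geq 0 .
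\end{equation}
\end{Lemma}

\begin{proof}
Let $T$ be the graded dual of the sum of the equivariant local homology of the orbits of action $a$. By (L4), $T$ has Poincar\'e polynomial $Y_a$ and $uT=0$. By (H2), there is an exact sequence of $\F_p[u]$-modules
\[
\cdots\to T^k\to(E^{a+})^k\to(E^{a-})^k\to T^{k+1}\to\cdots .
\]
Every homomorphism from a torsion module to a free module is zero. Hence we obtain a short exact sequence
\begin{equation}\label{eq:ses}
0\to E^{a+}\to E^{a-}\to T'\to 0 ,
\end{equation}
where $uT'=0$ and $T'$ has Poincar\'e polynomial $z^{-1}Y_a$.

By (H1), the map $\SH^{a-}\to\SH^{a+}$ is dual to $E^{a+}/uE^{a+}\to E^{a-}/uE^{a-}$. The cokernel of the latter map is $T'/uT'=T'$. This proves the assertion about the kernel.

The Hilbert series of the free module $E^{a\pm}$ is $P_{a\pm}/(1-z^2)$. So \eqref{eq:ses} gives
\[
P_{a-}-P_{a+}=(1-z^2)z^{-1}Y_a ,
\]
which is the equality in \eqref{eq:step}. Its left-hand side is the Poincar\'e polynomial of the image of $\SH^{a-}\to\SH^{a+}$. Hence it is non-negative, and the cokernel has Poincar\'e polynomial $zY_a$.
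\end{proof}

\subsection{Long intervals of freeness}
By (H2), (H3) and (L3), the function $\dim\SH^t(\F_p)$ is bounded. Let $D_p$ be its maximum. We call an interval $I$ \emph{clean} for $p$ if the following two conditions hold:
\begin{itemize}
\item $E^t$ is free of rank $D_p$ for all regular $t\in I$;
\item no orbit with action in $I$ has multiplicity divisible by $p$.
\end{itemize}
Lemma \ref{lem:step} applies to every action value in the interior of a clean interval.

\begin{Proposition}\label{prop:clean}
For every $L>0$ and every sufficiently large prime $p$, there are clean intervals of length $L$ located arbitrarily far to the right.
\end{Proposition}

\begin{proof}
Let $J$ be an open interval of regular values on which $\dim\SH^t=D_p$. We show by induction on $m\geq1$ that, for all regular $t\in p^mJ$, the module $E^t$ is free and $\dim\SH^t=D_p$.

The number $t/p$ is regular and lies in $p^{m-1}J$. By \eqref{eq:Gysin} and \eqref{eq:Smith},
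\[
D_p\geq\dim\SH^t=\rk E^t+2\tau=\dim\SH^{t/p}+2\tau=D_p+2\tau .
\]
Thus $\tau=0$ and $\rk E^t=D_p$, as claimed.

The intervals $p^mJ$ move to infinity, and their lengths tend to infinity. Put $a_{\min}=\min_i a_i$. An open interval of length $pa_{\min}$ contains at most $r$ actions of orbits with multiplicity divisible by $p$. It therefore has a subinterval of length $pa_{\min}/(r+1)$ containing none of them. It remains to take $p>(r+1)L/a_{\min}$.
\end{proof}

\subsection{Counting staircases}\label{sec:count}
Let $I$ be a clean interval of length $L$, and let $I'$ be obtained from $I$ by removing a segment of length $C+1$ at each end. By (H3), a bar containing a point of $I'$ begins and ends in the interior of $I$.

By Lemma \ref{lem:step} and (L1), the degree of a bar containing $t\in I'$ is within
\[
C_1=n+C\max_i|\sigma_i|
\]
of $\sigma_it$ for some eventually visible orbit $x_i$. Moreover, $\dim\SH^t\leq B$ for $t\in I'$, where $B$ is independent of $p$ and $I$. Indeed, the sum of $Y_a(1)$ over an interval of length $C$ is bounded by (L2).

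We always take $I$ so far to the right that the sets
\[
J_\sigma=\sigma I+[-C_1,C_1]
\]
are disjoint for distinct slopes $\sigma$. For $t\in I'$, let $P_t^\sigma$ be the part of $P_t$ with degrees in $J_\sigma$. Then $P_t=\sum_\sigma P^\sigma_t$. Furthermore, \eqref{eq:step} holds for each slope separately, with $Y_a$ replaced by the sum $Y_a^\sigma$ over the orbits of slope $\sigma$.

For $e\in\Z/2$, let $\beta^e(x_i)$ be the average over $k$ of the sum of the coefficients of $Y(x_i^k)$ in degrees of parity $e$. This sum is $Q$-periodic in $k$ by (L2) and \eqref{eq:iter}. Thus the average exists, and $\beta=\beta^0+\beta^1$ is positive exactly for the eventually visible orbits.

Let $D_\sigma^e$ be the sum of the coefficients of $P_t^\sigma$ in degrees of parity $e+1$. By \eqref{eq:step}, it does not depend on $t\in I'$.

\begin{Proposition}\label{prop:count}
There is $L_0$, independent of $p$, such that for $L\geq L_0$, for every slope $\sigma$ and for $e\in\Z/2$,
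\begin{equation}\label{eq:count}
\sigma D_\sigma^e=2\sum_{i:\ \sigma_i=\sigma}\frac{\beta^e(x_i)}{a_i}.
\end{equation}
\end{Proposition}

\begin{proof}
Denote the right-hand side of \eqref{eq:count} by $\rho$. Let $S(t)$ be the sum of the degrees of the $D_\sigma^e$ bars that are counted by $D^e_\sigma$ at time $t$. Then
\[
|S(t)-\sigma tD_\sigma^e|\leq C_1B .
\]
By \eqref{eq:step}, each local class of slope $\sigma$ and parity $e$ increases $S$ by exactly $2$, and nothing else changes $S$. By periodicity, for regular $t<t'$ in $I'$,
\[
S(t')-S(t)=\rho\,(t'-t)+O(1),
\]
where the error is bounded independently of $p$ and $I$. Hence $\sigma D_\sigma^e-\rho=O(1/L)$.

Since $D_\sigma^e\in\{0,1,\dots,B\}$, the difference $\sigma D_\sigma^e-\rho$ lies in a finite set that does not depend on $p$ or $I$. It therefore vanishes when $L$ is large.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:mean} and \ref{thm:dim}]
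Let $p$ be so large that Proposition \ref{prop:clean} provides clean intervals of length $L_0$.

If $x_i$ is eventually visible, the right-hand side of \eqref{eq:count} is positive for $\sigma=\sigma_i$ and some $e$. Since $D_\sigma^e\geq0$, we conclude that $\sigma_i>0$. This proves Theorem \ref{thm:mean}.

Dividing \eqref{eq:count} by $\sigma$, we obtain
\begin{equation}\label{eq:D}
D_\sigma^e=\sum_{i:\ \sigma_i=\sigma}\frac{2\beta^e(x_i)}{\hmu(x_i)}
\end{equation}
for every slope $\sigma$ of an eventually visible orbit. Summing over these slopes and over $e$ gives $D_p=D$. The bound over $\Q$ follows from the universal coefficient theorem.
\end{proof}

\section{Multiplicity results}\label{sec:mult}

\subsection{Flows with a lower bound on the index}
Visible closed orbits exist, since $\SH^t(\Q)\neq0$ for small $t$ while all bars are finite. By Theorem \ref{thm:mean} and (L1), the degrees occurring in the polynomials $Y(y)$ are bounded from below. Let $q_0$ be the smallest of them.

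\begin{Theorem}\label{thm:precise}
Let $y$ be a visible closed orbit of least action, and let $h$ be a degree occurring in $Y(y)$. Let $r_\sigma$ be the number of eventually visible simple orbits whose slope is the slope $\sigma$ of $y$. Then $h\leq n+1$ and
\[
2r_\sigma\geq q_0+2\mu_c(y)-h-2 .
\]
\end{Theorem}

\begin{proof}
Write $y=x_1^\ell$ and $b=\CA(y)$. By Theorem \ref{thm:mean}, $\sigma>0$. Choose $\ell_0$ with $\ell_0a_{\min}>C+b+1$, and let $\eps>0$ be small.

By Proposition \ref{prop:clean} and Lemma \ref{lem:IR}, we can find a prime $p$, a clean interval $I$ as in Section \ref{sec:count}, and a recurrence time $A$ with
\[
[A-C-b-1,\ A+C+b+1]\subset I' .
\]
For the orbits $x_i$ of slope $\sigma$ we have
\[
|d_i-\sigma A|\leq\big(\sigma+2(n-1)\big)\eps .
\]
So, for small $\eps$, these integers $d_i$ have a common value $d$. The numbers $A\pm\eps$ are regular. We study the polynomials
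\[
P_-=P^\sigma_{A-\eps}\quad\text{and}\quad P_+=P^\sigma_{A+\eps}.
\]

\smallskip
\noindent\emph{Step 1: the nearest visible orbits.}
Put $A_0=K_1a_1$. Suppose that $x_i$ has a visible iterate of action $b$. Then $a_i/a_1$ is rational, so $K_ia_i=A_0$ once $\eps$ is small. We may also assume that $b>2\eps$, and that every visible orbit of action greater than $b$ has action greater than $b+2\eps$.

By \eqref{eq:IR}, for $1\leq k\leq\ell_0$ the orbit $x_i^{K_i\pm k}$ is visible if and only if $x_i^k$ is visible. It follows that there are no visible orbits with action in $(A_0-b,\,A-\eps)$ or in $(A+\eps,\,A_0+b)$. Therefore
\[
P_-=P^\sigma_{(A_0-b)+}\quad\text{and}\quad P_+=P^\sigma_{(A_0+b)-}.
\]
Applying \eqref{eq:step} at the action values $A_0\pm b$ and using \eqref{eq:IR}, we obtain
\begin{equation}\label{eq:near}
P_+\geq z^{d-1}\,Y(y),\qquad P_-\geq z^{d+1-2\mu_c(y)}\,Y(y).
\end{equation}

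\smallskip
\noindent\emph{Step 2: the degrees in $P_+$.}
A bar counted by $P_+$ begins at an orbit of slope $\sigma$ and action less than $A+\eps$. By Lemma \ref{lem:step} and (L1), its degree is at most $\sigma(A+\eps)+n$. For small $\eps$ this is less than $d+n+1$. So all degrees in $P_+$ are at most $d+n$, and the first inequality in \eqref{eq:near} gives $h\leq n+1$.

The same bar ends at an orbit $x_i^{K_i+k}$ of slope $\sigma$ with $1\leq k\leq\ell_0$. By \eqref{eq:IR}, the local homology of this orbit lies in degrees at least $d+q_0$. By Lemma \ref{lem:step}, all degrees in $P_+$ are therefore at least $d+q_0-1$.

\smallskip
\noindent\emph{Step 3: crossing the interval $(A-\eps,A+\eps)$.}
Each simple orbit has exactly one iterate with action in this interval. So there are at most $r_\sigma$ action values $a$ in it with $Y_a^\sigma\neq0$.

By \eqref{eq:step}, the polynomial $P^\sigma_{a+}$ is obtained from $P^\sigma_{a-}$ by multiplying a part of it by $z^2$. Hence the lowest degree increases by at most two at each such value. By \eqref{eq:near}, the lowest degree in $P_-$ is at most $d+1-2\mu_c(y)+h$. Comparing with Step 2, we get
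\[
d+q_0-1\leq d+1-2\mu_c(y)+h+2r_\sigma ,
\]
which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
By (L1), $q_0\geq q$. Also $\mu_c(y)\geq\mu_-(y)\geq q$ and $h\leq n+1$. Theorem \ref{thm:precise} now gives $2r_\sigma\geq 3q-n-3$.

If $y$ is non-degenerate, then $h=\mu_c(y)\geq q$, and we obtain $2r_\sigma\geq 2q-2$.
\end{proof}

Theorem \ref{thm:precise} also shows that, for the sharp bound, the inequality $\mu_-\geq n+1$ is needed for one orbit only. For the others a homological condition suffices.

\begin{Corollary}
Assume that no closed orbit has non-zero equivariant local homology over $\Q$ in degrees $\leq n$, and that $\mu_-(y)\geq n+1$ for some visible closed orbit $y$ of least action. Then there are at least $n$ simple closed orbits.
\end{Corollary}

\begin{proof}
We have $q_0\geq n+1\geq h$ and $\mu_c(y)\geq n+1$, so $2r_\sigma\geq 2n$.
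\end{proof}

\begin{Remark}\label{rmk:loss}
One configuration that our arguments cannot exclude is the following. There are $n-j$ orbits, arranged as on an irrational ellipsoid in $\R^{2(n-j)}$. Each has $j$ further degenerate degrees of freedom, in which its local homology sits in the top degree. The barcode is then a single staircase, and nothing proved above is violated. Ruling this out seems to require a version of the theorem of \cite{GHHM} on symplectically degenerate maxima for orbits that are only partially degenerate. We do not prove such a theorem.
\end{Remark}

\subsection{Flows with a single closed orbit}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Normalize the action of $x$ to be $1$. As noted above, some closed orbit is visible, so $\hmu(x)>0$ by Theorem \ref{thm:mean}. Set
\[
\beta_k=Y(x^k)(1),\qquad \chi_k=(-1)^{n+1}\,Y(x^k)(-1).
\]
Both sequences are $Q$-periodic. Let $\beta$ and $\chi$ be their averages. We work over $\F_p$ with $p$ large.

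\smallskip
\noindent\emph{Step 1: numerical constraints.}
For $t<1$ the space $\SH^t$ is one-dimensional and lies in degree $n$. On a star-shaped domain, $\SH^t$ has Euler characteristic $(-1)^n$ for all regular $t$, because a non-degenerate closed orbit contributes two generators of adjacent degrees. By \eqref{eq:D},
\begin{equation}\label{eq:one}
D=\frac{2\beta}{\hmu(x)}\quad\text{and}\quad 1=\frac{2\chi}{\hmu(x)} .
\end{equation}
The second identity is the familiar mean Euler characteristic formula; cf.\ \cite{HM}.

A long clean interval contains iterates $x^k$ in every residue class modulo $Q$. So \eqref{eq:step} shows that $\beta_k\leq D$ for all $k$. In particular, $\hmu(x)\leq2$.

\smallskip
\noindent\emph{Step 2: if the theorem fails, then $D\leq\beta_1$.}
Suppose first that $\hmu(x)=2$. Then $\beta=D$ by \eqref{eq:one}, so $\beta_k=D$ for all $k$.

Suppose next that no multiplier other than $1$ is a root of unity. By (L2), each pair $(\beta_k,\chi_k)$ equals either $(\beta_1,\chi_1)$ or $(0,0)$. By \eqref{eq:one}, $\chi>0$, so $\chi_1$ is a positive integer. Hence
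\[
D=\beta/\chi=\beta_1/\chi_1\leq\beta_1 .
\]

\smallskip
\noindent\emph{Step 3: the first action value.}
By (L4), the local symplectic homology of $x$ has dimension $2\beta_1$. By (H2) and Theorem \ref{thm:dim},
\[
2\beta_1\leq\dim\SH^{1-}+\dim\SH^{1+}\leq 1+D\leq1+\beta_1 .
\]
Since $1\leq D\leq\beta_1$, it follows that $D=\beta_1=1$.

Thus $\dim\SH^{1\pm}\leq 1$, and $E^{1\pm}$ are free by \eqref{eq:Gysin}. Lemma \ref{lem:step} gives $z^{-1}Y(x)\leq P_{1-}=z^n$, so $Y(x)=z^{n+1}$. By (L1), $n+1\leq\hmu(x)+n-1$. Therefore $\hmu(x)=2$, and the local homology of $x$ is non-zero in degree $\hmu(x)+n-1$.

This means that the simple orbit $x$ is a symplectically degenerate maximum. By \cite{GHHM}, a Reeb flow on the standard contact sphere with such an orbit has infinitely many simple closed orbits. This contradiction proves the theorem.
\end{proof}

\begin{Remark}\label{rmk:two}
In the remaining case, the local homology of $x^k$ varies with the residue of $k$ modulo $Q$, and $\hmu(x)$ can be small. The number $D$ of staircases can then be much larger than $\beta_1$, and Step 3 gives no contradiction. We do not know how to exclude this case.
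\end{Remark}

\end{document}
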